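\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rem}{Remark}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}

\newcommand{\cont}{\operatorname{cont}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\roof}{\operatorname{roof}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathfrak{U}}

\title[Cores, block-Toeplitz operators, skew Specht modules]
{Cores, block-Toeplitz operators, and the simple heads of
skew Specht modules in affine type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
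We show that every simple module over a KLR algebra of type
$A^{(1)}_{e-1}$, over any field, is the head of a skew Specht module
$S^{\lambda/\mu}$ whose partitions are $e$-restricted and
{\it nested through an $e$-core}. All such skew Specht modules have simple
heads, and a single sufficiently deep core produces each simple module of
bounded rank exactly once. For $e=2$ the pairs with
$\ell(\mu)<\lambda_1$ produce each simple module of positive rank exactly once.
Classifications of this form were conjectured by Allen, Isaac, Moscariello,
Muth, Uwase, and Walton.
\end{abstract}

\maketitle

\section*{Introduction:}

\bigskip
\noindent
In \cite{Muth} R. Muth extended the graded Specht modules of \cite{KMR} to
skew shapes. The resulting modules $S^{\lambda/\mu}$ live over the
Khovanov-Lauda-Rouquier (KLR) algebras $R_\theta$ of type $A^{(1)}_{e-1}$,
which by \cite{BK1} and \cite{Rouquier} govern the affine Hecke algebras of
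type $A$ at an $e$-th root of unity. Each has an explicit presentation and a
basis indexed by standard tableaux. When $\mu$ is empty and $\lambda$ is
$e$-restricted the head is simple, and these heads are the simple modules of
the finite Hecke algebra. Muth, Nicewicz, Speyer, and Sutton \cite{MNSS}
later obtained every simple $R_\theta$-module as the head of a skew Specht
module. Their diagrams depend on a convex preorder of the roots and are
assembled from cuspidal ribbons.

\bigskip
\noindent
Recently Allen, Isaac, Moscariello, Muth, Uwase, and Walton \cite{AIM} have
proposed a classification much closer to the classical one. Their conjecture
(10.27) predicts that for $e=2$ the heads of the modules $S^{\lambda/\mu}$,
with $\lambda$ and $\mu$ properly nested $2$-restricted partitions, form a
complete and irredundant list of simple modules. Their conjecture (10.28)
predicts a complete, though redundant, list for every $e$. Containment of the
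partitions does not ensure a simple head: they point out that
$S^{(2^2,1^3)/(1^3)}$ is decomposable when $e=2$ and the characteristic is zero.

\bigskip
\noindent
This paper proves both assertions, with nesting understood as in the definition
below, and shows how to remove the redundancy for every $e$. Our definition
is phrased in terms of cores. We do not translate it into the {\it upper ledge
diagrams} of \cite{AIM}, and we make no claim about their conjecture (10.26),
which concerns the labelling by those diagrams.

\bigskip
\noindent
Fix a field $\FF$, an integer $e\geq2$, and a charge $c\in\{0,\dots,e-1\}$.
The $e$-restricted partitions label the crystal of the basic representation
$V(\Lambda_c)$ of $\widehat{\mathfrak{sl}}_e$, and the $e$-cores label its
extremal vectors. To a core $\kappa$ Kashiwara \cite{Kashiwara} attaches the
{\it Demazure crystal} $\mathcal{B}_\kappa$ and the {\it opposite Demazure
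crystal} $\mathcal{B}^\kappa$. They index the global basis vectors which span
the subspaces generated from the extremal vector by the raising operators and
by the lowering operators respectively.

\begin{Def}
A pair $(\lambda,\mu)$ of $e$-restricted partitions is {\bf nested through} the
$e$-core $\kappa$ if $\mu\in\mathcal{B}_\kappa$ and
$\lambda\in\mathcal{B}^\kappa$. For $e=2$ the pair is {\bf strictly nested} if
$\ell(\mu)<\lambda_1$, where $\ell(\mu)$ is the number of rows of $\mu$.
\end{Def}

\noindent
Both conditions are combinatorial. The abacus algorithms of \cite{KLMW} and
\cite{AKT} produce cores $\roof(\mu)$ and $\base(\lambda)$ for which the first
condition reads $\roof(\mu)\subseteq\kappa\subseteq\base(\lambda)$. The second
says that two consecutive $2$-cores lie between $\mu$ and $\lambda$.

\bigskip
\noindent
Section (1) collects the combinatorics of cores and ladders, and section (2)
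the facts we need about skew Specht modules. In section (3) we show that the
homomorphisms between modules induced or restricted from a core all come from
the Kac-Moody $2$-category. It follows that $S^{\lambda/\mu}$ is generated by
the tableaux which pass through $\kappa$, and this gives our first theorem:

\begin{Thm}
If $(\lambda,\mu)$ is nested through $\kappa$ then
$\mu\subseteq\kappa\subseteq\lambda$ and the head $L(\lambda/\mu)$ of
$S^{\lambda/\mu}$ is simple. Distinct pairs nested through the same core have
non-isomorphic heads.
\end{Thm}

\noindent
In section (4) we count nested pairs by letting block-Toeplitz matrices act on
the Fock space. A core is {\it $n$-deep} if the last beads on any two runners of
its abacus are at least $4en^2$ positions apart. Such cores exist for every $n$.

\begin{Thm}
Let $n\geq1$, let $\kappa$ be an $n$-deep $e$-core, and let $\theta$ have
height at most $n$. As $(\lambda,\mu)$ runs over the pairs nested through
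$\kappa$ with $\cont(\lambda/\mu)=\theta$, the modules $L(\lambda/\mu)$ form a
complete and irredundant list of simple $R_\theta$-modules.
\end{Thm}

\noindent
Section (5) treats $e=2$, where no core has to be chosen:

\begin{Thm}
Let $e=2$ and $\theta\neq0$. If $(\lambda,\mu)$ is strictly nested then
$S^{\lambda/\mu}$ has a simple head. As $c$ runs over $\{0,1\}$ and
$(\lambda,\mu)$ over the strictly nested pairs with
$\cont(\lambda/\mu)=\theta$, these heads form a complete and irredundant list
of simple $R_\theta$-modules.
\end{Thm}

\noindent
The section ends by showing that the decomposition matrices of both families
are unitriangular. For $e=2$ this yields a basis of block-Toeplitz minors for
the coordinate ring of the maximal unipotent subgroup of the loop group.

\bigskip
\section{Partitions, Cores, and Ladders:}

\bigskip
\noindent
Let $I=\ZZ/e\ZZ$. We write $\alpha_i$ for the simple roots of type
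$A^{(1)}_{e-1}$, $\delta=\sum_i\alpha_i$ for the null root, and $Q_+$ for the set
of non-negative integer combinations of simple roots. The invariant form satisfies
$(\Lambda_c,\alpha_i)=\delta_{c,i}$. On the root lattice it is positive
semi-definite with radical $\ZZ\delta$. The {\it content} of a word
$\bj=(j_1,\dots,j_m)$ in the alphabet $I$ is $\alpha_{j_1}+\dots+\alpha_{j_m}$,
and $m$ is the {\it height} of this content.

\bigskip
\noindent
A partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ is {\it $e$-restricted}
if $\lambda_r-\lambda_{r+1}<e$ for all $r$. The box in row $r$ and column $s$
has {\it residue} $c+s-r\in I$. The content $\cont(\lambda/\mu)$ is the sum of
the $\alpha_i$ over the residues $i$ of the boxes of $\lambda/\mu$. The
{\it word} of a standard tableau lists the residues of the boxes containing
$1,2,3,\dots$ in turn. An {\it $e$-core} is a partition with no removable rim
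hook of length $e$. A core is the only partition of its content. For any
partition of content $\alpha$ the integer
$(\Lambda_c,\alpha)-\frac12(\alpha,\alpha)$ is its $e$-weight, which is
non-negative and vanishes for cores.

\begin{lemma}
Let $\kappa$ be a core and put $\omega=\Lambda_c-\cont(\kappa)$. Every
partition $\nu\neq\kappa$ satisfies
$\big(\omega,\cont(\nu)\big)>\big(\omega,\cont(\kappa)\big)$.
\end{lemma}

\begin{proof}
Put $\eta=\cont(\nu)-\cont(\kappa)$, which is non-zero. The $e$-weight of $\nu$ equals
$(\omega,\eta)-\frac12(\eta,\eta)$, so
$(\omega,\eta)\geq\frac12(\eta,\eta)\geq0$. If $(\omega,\eta)=0$ then
$\eta\in\ZZ\delta$. Since $(\omega,\delta)=1$ this would force $\eta=0$.
\end{proof}

\bigskip
\noindent
The {\it Fock space} is the $\mathbb{Q}$-vector space with a basis vector
$\ket{\nu}$ for each partition $\nu$. The Chevalley generators $\sff_i$ and
$\se_i$ act by adding and by removing a box of residue $i$ in all possible ways.
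Let $U^-$ and $U^+$ be the enveloping algebras of the subalgebras of
$\widehat{\mathfrak{sl}}_e$ generated by the $\sff_i$ and by the $\se_i$. For a
word $\bj$ put $\sff_{\bj}=\sff_{j_m}\cdots\sff_{j_1}$ and
$\se_{\bj}=\se_{j_1}\cdots\se_{j_m}$. The coefficient of $\ket{\lambda}$ in
$\sff_{\bj}\ket{\mu}$ and the coefficient of $\ket{\mu}$ in
$\se_{\bj}\ket{\lambda}$ both count the standard tableaux of shape $\lambda/\mu$
and word $\bj$. The {\it leading partition} of a non-zero weight vector is the
lexicographically least partition occurring in it.

\bigskip
\noindent
When $e=2$ the cores are the staircases $\rho_k=(k,k-1,\dots,1)$ with $k\geq0$.
The boxes of $\rho_k/\rho_{k-1}$ form the $k$-th {\it ladder}, and they all have
residue $i_k:=c+k-1$. The next proof uses the ladder monomials of \cite{LLT}.

\begin{lemma}
Let $e=2$ and let $\nu$ be $2$-restricted. If $\nu_1\geq k$ then $\nu$ is the
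leading partition of a vector in $U^-\ket{\rho_k}$. If $\ell(\nu)\leq k$ then
$\nu$ is the leading partition of a vector in $U^+\ket{\rho_k}$.
\end{lemma}

\begin{proof}
The columns of $\nu$ have distinct lengths. Hence
$\rho_{\nu_1}\subseteq\nu\subseteq\rho_{\ell(\nu)}$, and the boxes of $\nu$ in the
$t$-th ladder occupy the first $a_t$ columns for some $a_t\geq0$. For
$l\geq\ell(\nu)$ consider
\[ x \ = \ \sff_{i_l}^{\,a_l}\cdots\sff_{i_1}^{\,a_1}\ket{\emptyset}. \]
The partition $\nu$ occurs in $x$. A power of $\sff_i$ adds at most one box to
each column. So every partition occurring in $x$ has at most $\sum_t\min(a_t,s)$
boxes in its first $s$ columns, and $\nu$ attains this bound for every $s$.
Every such partition therefore dominates $\nu$, and $\nu$ is the leading partition.

\bigskip
\noindent
If $\nu_1\geq k$ then the first $k$ powers take $\ket{\emptyset}$ to a multiple of
$\ket{\rho_k}$, so $x\in U^-\ket{\rho_k}$. For the second claim, note that
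$U^+\ket{\rho_t}$ contains $\ket{\rho_{t-1}}$. It is also stable under
$\sff_{i_t}$, because $\sff_{i_t}\ket{\rho_t}=0$ and the commutators
$[\se_j,\sff_{i_t}]$ act on weight vectors by scalars. Induction on $t$ gives
$x\in U^+\ket{\rho_l}$, and we may take $l=k$.
\end{proof}

\bigskip
\section{Skew Specht Modules over $R_\theta$:}

\bigskip
\noindent
For $\theta\in Q_+$ let $R_\theta$ be the KLR algebra of type $A^{(1)}_{e-1}$
over $\FF$, with the relations used in \cite{BK1} and \cite{KMR}. Our modules
are finite dimensional and the polynomial generators act nilpotently on them.
We suppress gradings. Each simple module has a grading, unique up to shift, so
the theorems also classify graded simple modules up to shift.

\bigskip
\noindent
There is an idempotent $1_{\bj}\in R_\theta$ for each word $\bj$ of content
$\theta$. The {\it character} of $M$ is the function $\bj\mapsto\dim1_{\bj}M$,
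and $\bj$ is a {\it word of} $M$ if $1_{\bj}M\neq0$. For $\theta=\tau+\sigma$ let
$1_{\tau,\sigma}$ be the sum of the $1_{\bj}$ for which $\bj$ has a prefix of
content $\tau$. Then $1_{\tau,\sigma}M$ is a module over $R_\tau\otimes R_\sigma$.
The left adjoint of this restriction sends $A\boxtimes C$ to the induction
product $A\circ C$. We use the following known facts.

\bigskip
\noindent
{\bf (R)} The simple $R_\theta$-modules are absolutely simple, their characters
are linearly independent, and their number is the dimension of the weight space
$U^+_\theta$. The character of $A\circ C$ is the shuffle product of the characters
of $A$ and $C$. See \cite{KL1}, \cite{KL2}, and \cite{KK}.

\bigskip
\noindent
{\bf (H)} Let $H_\alpha$ be the cyclotomic quotient of $R_\alpha$ of weight
$\Lambda_c$. It is cellular, and its cell modules are the row Specht modules
$S^\nu$ with $\cont(\nu)=\alpha$. For $e$-restricted $\mu$ the head $D^\mu$ of
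$S^\mu$ is simple, and these are all the simple modules. The multiplicity
$d_{\nu\mu}=[S^\nu:D^\mu]$ vanishes unless $\nu$ dominates $\mu$, and
$d_{\mu\mu}=1$. If $\kappa$ is a core then $H_{\cont(\kappa)}=\End_\FF(S^\kappa)$.
See \cite{HM}, \cite{Li}, and \cite{Mathas}.

\bigskip
\noindent
{\bf (F)} For an $H_\alpha$-module $X$ and an $H_{\alpha+\theta}$-module $Y$ put
\[ F_\theta X \ = \ H_{\alpha+\theta}1_{\alpha,\theta}\otimes_{H_\alpha}X,
\qquad E_\theta Y \ = \ 1_{\alpha,\theta}Y. \]
These functors are exact and preserve projectives. The algebra $R_\theta$ acts
on $F_\theta$ by right multiplication and on $E_\theta$ by left multiplication.
Let $F_{\bj}$ and $E_{\bj}$ be the summands cut out by $1_{\bj}$, and let $P^\mu$
be the projective cover of $D^\mu$. The map
\[ [P^\mu] \ \longmapsto \ p_\mu:=\sum_\nu d_{\nu\mu}\ket{\nu} \]
intertwines $F_{\bj},E_{\bj}$ with $\sff_{\bj},\se_{\bj}$. See \cite{BK2},
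\cite{KK}, and \cite{Mathas}.

\bigskip
\noindent
{\bf (S)} For $\mu\subseteq\lambda$ the skew Specht module $S^{\lambda/\mu}$ is a module
over $R_{\cont(\lambda/\mu)}$, and $\dim1_{\bj}S^{\lambda/\mu}$ is the number of
standard tableaux of shape $\lambda/\mu$ and word $\bj$. Suppose
$\cont(\lambda)=\alpha+\theta$. List the partitions $\nu\subseteq\lambda$ of content
$\alpha$ as $\nu^1,\dots,\nu^m$, with more dominant partitions first. Then
$E_\theta S^\lambda$ has a filtration $0=V_0\subset\dots\subset V_m$ by
$H_\alpha\otimes R_\theta$-submodules with
$V_t/V_{t-1}\simeq S^{\nu^t}\boxtimes S^{\lambda/\nu^t}$. See \cite{Muth}.

\bigskip
\noindent
For $X$ and $Y$ as in (F) we consider the $R_\theta$-module
\[ \langle X,Y\rangle \ := \ \Hom_{H_\alpha}\big(X,E_\theta Y\big)
\ \simeq \ \Hom_{H_{\alpha+\theta}}\big(F_\theta X,Y\big). \]

\begin{lemma}
If $\mu\subseteq\lambda$ are $e$-restricted then there are surjections
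\[ \langle P^\mu,P^\lambda\rangle \ \longrightarrow \
\langle P^\mu,S^\lambda\rangle \ \longrightarrow \ S^{\lambda/\mu}. \]
\end{lemma}

\begin{proof}
The functor $\langle P^\mu,-\rangle$ is exact and $S^\lambda$ is a quotient of
$P^\lambda$, which gives the first map. By (S) the middle module has a filtration
whose $t$-th layer is a sum of $d_{\nu^t\mu}$ copies of $S^{\lambda/\nu^t}$. By
(H) the last non-zero layer belongs to $\nu^t=\mu$ and consists of one copy.
\end{proof}

\bigskip
\section{Restriction through a Core:}

\bigskip
\noindent
Let $\UU$ be the Kac-Moody $2$-category of Khovanov-Lauda \cite{KL3} and Rouquier
\cite{Rouquier} for the parameters of our KLR algebras. We allow finite direct
sums of $1$-morphisms and $2$-morphisms of all degrees. Its objects are weights,
and its $1$-morphisms are sums of words in symbols $E_i$ and $F_i$. We write
$\mathbf{1}_\xi$ for the identity $1$-morphism of the weight $\xi$. Only the
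following three properties are needed.

\bigskip
\noindent
{\bf (U1)} $\UU$ acts on the projective modules over the algebras $H_\alpha$ by
the functors of (F), with $H_\alpha$ in weight $\Lambda_c-\alpha$. The actions of
$R_\theta$ and the standard adjunction $(F_\theta,E_\theta)$ come from $2$-morphisms.
In $\UU$ there is also an adjunction $(E_\theta,F_\theta)$. See \cite{KK},
\cite{Webster}, and \cite{Brundan}.

\bigskip
\noindent
{\bf (U2)} If $i\neq j$ then $E_iF_j\mathbf{1}_\xi\simeq F_jE_i\mathbf{1}_\xi$.
One of $E_iF_i\mathbf{1}_\xi$ and $F_iE_i\mathbf{1}_\xi$ is isomorphic to the sum
of the other and some copies of $\mathbf{1}_\xi$.

\bigskip
\noindent
{\bf (U3)} Every $2$-endomorphism of $F_\theta\mathbf{1}_\xi$ or of
$E_\theta\mathbf{1}_\xi$ is a sum of horizontal products of an element of
$R_\theta$ with an element of $\End(\mathbf{1}_\xi)$. This is a case of the
spanning theorem of \cite{KL3}; see \cite{BE} for arbitrary parameters.

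\bigskip
\noindent
Throughout this section $\kappa$ is a core of content $\gamma$, and we put
$\omega=\Lambda_c-\gamma$ and $v=S^\kappa$. The module $v$ is simple and
projective. For $1$-morphisms $X$ and $Y$ call a homomorphism $Xv\to Yv$
{\it diagrammatic} if it is the value $\phi_v$ of a $2$-morphism $\phi:X\to Y$.
The case $\kappa=\emptyset$ of the next proposition is well known
(compare \cite{Webster}); we include the short argument.

\begin{Prop}
Every homomorphism $Xv\to Yv$ is diagrammatic.
\end{Prop}

\begin{proof}
First consider $v_0=S^\emptyset$. Homomorphisms $F_{\bj}v_0\to F_{\bj'}v_0$ are
right multiplications by elements of a cyclotomic quotient, so they are
diagrammatic. It is therefore enough to show that each $Xv_0$ is a retract of a
sum of modules $F_{\bj}v_0$ by means of diagrammatic maps. We may suppose $X$ is
a word. If it contains no letter $E_i$ there is nothing to prove, and if its
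rightmost letter is some $E_i$ then $Xv_0=0$. Otherwise $X$ contains a factor
$E_iF_j$. By (U2) it is a summand in $\UU$ of a sum of shorter words and of the
word with this factor replaced by $F_jE_i$. We conclude by induction, first on
the length and then on the number of pairs with an $E$ to the left of an $F$.

\bigskip
\noindent
Now let $\kappa$ be arbitrary. We have $E_\gamma v=v_0\otimes V$, where $V$ is the
vector space underlying $S^\kappa$. Since $R_\gamma$ maps onto $\End_\FF(V)$,
every endomorphism of $E_\gamma v$ is diagrammatic.

\bigskip
\noindent
Let $a:v\to F_\gamma E_\gamma v$ be the unit of the adjunction
$(E_\gamma,F_\gamma)$. It is diagrammatic, and it is non-zero because
$E_\gamma v\neq0$. As $H_\gamma$ is semisimple and $v$ is simple, there is a
homomorphism $b:F_\gamma E_\gamma v\to v$ with $ba=1$. By the adjunction
$(F_\gamma,E_\gamma)$ the map $b$ is the composite of the counit with
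$F_\gamma(x)$ for some endomorphism $x$ of $E_\gamma v$. So $b$ is diagrammatic too.

\bigskip
\noindent
Given $f:Xv\to Yv$ put $f'=Y(a)\circ f\circ X(b)$. This belongs to
\[ \Hom\big(XF_\gamma E_\gamma v,\,YF_\gamma E_\gamma v\big) \ = \
\Hom\big(XF_\gamma v_0,\,YF_\gamma v_0\big)\otimes\End_\FF(V). \]
By the first paragraph each pure tensor on the right is the value at $v$ of a
horizontal product of a $2$-morphism $XF_\gamma\to YF_\gamma$ with a
$2$-endomorphism of $E_\gamma$. Hence $f'$ is diagrammatic, and so is
$f=Y(b)\circ f'\circ X(a)$.
\end{proof}

\begin{Prop}
Let $\tau,\sigma\in Q_+$ and $\theta=\tau+\sigma$.

\smallskip
\noindent
{\rm (a)} The maps $R_\tau\to\End(E_\tau v)$ and
$R_\sigma^{\rm op}\to\End(F_\sigma v)$ are surjective.

\smallskip
\noindent
{\rm (b)} The $R_\theta$-module $\langle E_\tau v,F_\sigma v\rangle$ is generated
by a vector $g$ with $1_{\tau,\sigma}\,g=g$.
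\end{Prop}

\begin{proof}
Part (a) follows from proposition (1) and (U3), because
$\End(\mathbf{1}_\omega)$ acts on $v$ by scalars.

\bigskip
\noindent
For (b) define $g:E_\tau v\to E_\theta F_\sigma v$ by
$g(x)=1_{\gamma,\sigma}\otimes x$. It is fixed by $1_{\tau,\sigma}$. By
proposition (1) every homomorphism $F_\theta E_\tau v\to F_\sigma v$ is the value
of a $2$-morphism $\phi$. Let $\epsilon:F_\tau E_\tau\mathbf{1}_\omega\to
\mathbf{1}_\omega$ be the counit. By adjunction in $\UU$
\[ \phi \ = \ (F_\sigma\epsilon)\circ(\psi E_\tau) \qquad\text{for some}\qquad
\psi:F_\theta\mathbf{1}_{\omega+\tau}\to F_\sigma F_\tau\mathbf{1}_{\omega+\tau}. \]
Here $F_\sigma F_\tau$ is the summand of $F_\theta$ cut out by $1_{\tau,\sigma}$.
By (U3) and linearity we may assume that $\psi$ is the product of some
$r\in R_\theta1_{\tau,\sigma}$ with some $z\in\End(\mathbf{1}_{\omega+\tau})$.
By (a) the value of $z$ on $E_\tau v$ is multiplication by some $r'\in R_\tau$.
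Therefore
\[ \phi_v(h\otimes x) \ = \ hr\otimes r'x \ = \ h\,r\,(r'\otimes1)\otimes x, \]
where $r'\otimes1\in R_\tau\otimes R_\sigma\subseteq R_\theta$. In other words
$\phi_v$ corresponds to $r(r'\otimes1)\,g$.
\end{proof}

\bigskip
\noindent
Suppose $P^\mu$ is a summand of $E_\tau v$. Then
$\langle P^\mu,v\rangle=\Hom(P^\mu,E_\tau v)$ is an indecomposable projective
module over $\End(E_\tau v)$. By proposition (2a) it has a simple head $A_\mu$
as an $R_\tau$-module. Different $\mu$ give non-isomorphic $A_\mu$, and
$\dim1_{\bj}A_\mu$ is the multiplicity of $P^\mu$ as a summand of $E_{\bj}v$.

\bigskip
\noindent
Likewise, if $P^\lambda$ is a summand of $F_\sigma v$ then
$\langle v,P^\lambda\rangle=\Hom(F_\sigma v,P^\lambda)$ has a simple head
$C_\lambda$ as an $R_\sigma$-module, and different $\lambda$ give
non-isomorphic $C_\lambda$. By (F) we obtain
\begin{equation}
\se_{\bj}\ket{\kappa} \ = \ \sum_\mu\big(\dim1_{\bj}A_\mu\big)\,p_\mu,
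\qquad
\sff_{\bj}\ket{\kappa} \ = \ \sum_\lambda\big(\dim1_{\bj}C_\lambda\big)\,p_\lambda.
\end{equation}

\begin{Prop}
For an $e$-restricted partition $\mu$ the following are equivalent:

\smallskip
\indent {\rm (i)} $\mu\in\mathcal{B}_\kappa$;

\indent {\rm (ii)} $\mu$ is the leading partition of a vector in $U^+\ket{\kappa}$;

\indent {\rm (iii)} $P^\mu$ is a summand of $E_\tau v$ for some $\tau$.

\smallskip
\noindent
The same holds with $\mathcal{B}^\kappa$, $U^-$, and $F_\sigma$ in place of
$\mathcal{B}_\kappa$, $U^+$, and $E_\tau$.
\end{Prop}

\begin{proof}
The characters of the $A_\mu$ are linearly independent. So equation (1) shows
that the $p_\mu$ with $\mu$ satisfying (iii) form a basis of $U^+\ket{\kappa}$.
The leading partition of $p_\mu$ is $\mu$, hence (ii) and (iii) are equivalent.
In particular (iii) does not depend on $\FF$.

\bigskip
\noindent
To compare with (i) we may therefore take $\FF=\mathbb{C}$. By \cite{BK2} the
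classes of the graded modules $P^\mu$ are then the global basis of the quantized
basic representation, and the graded restriction functors induce the raising
operators. So (iii) says that the global basis vector indexed by $\mu$ occurs in
some monomial in the raising operators applied to the extremal vector. By
\cite{Kashiwara} these monomials span the same space as the global basis vectors
indexed by $\mathcal{B}_\kappa$. Thus (i) and (iii) are equivalent. The argument
for $\mathcal{B}^\kappa$ is identical.
\end{proof}

\bigskip
\noindent
{\bf Proof of Theorem 1:}
By proposition (3) the modules $P^\mu$ and $P^\lambda$ are summands of
$E_\tau v$ and $F_\sigma v$ for some $\tau$ and $\sigma$. All coefficients in
equation (1) are non-negative, so $\mu$ occurs in some $\se_{\bj}\ket{\kappa}$ and
$\lambda$ in some $\sff_{\bj}\ket{\kappa}$. Hence
$\mu\subseteq\kappa\subseteq\lambda$, with $\tau=\cont(\kappa/\mu)$ and
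$\sigma=\cont(\lambda/\kappa)$.

\bigskip
\noindent
Write $S=S^{\lambda/\mu}$. By lemma (3) it is a quotient of
$\langle P^\mu,P^\lambda\rangle$, which is a summand of
$\langle E_\tau v,F_\sigma v\rangle$. Proposition (2b) shows that
\begin{equation}
S \ = \ R_{\tau+\sigma}\cdot1_{\tau,\sigma}S.
\end{equation}
Since $\kappa$ is the only partition of content $\gamma$, (S) gives
$E_\sigma S^\lambda\simeq v\boxtimes S^{\lambda/\kappa}$. Therefore
\[ 1_{\tau,\sigma}\langle P^\mu,S^\lambda\rangle \ \simeq \
\langle P^\mu,v\rangle\boxtimes S^{\lambda/\kappa}. \]
The first factor has head $A_\mu$. The second is a non-zero quotient of
$\langle v,P^\lambda\rangle$ by lemma (3), so it has head $C_\lambda$. Both heads
are absolutely simple. Hence the non-zero quotient $1_{\tau,\sigma}S$ of this
module has simple head $A_\mu\boxtimes C_\lambda$.

\bigskip
\noindent
If $N$ is a proper submodule of $S$, then by equation (2) the space
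$1_{\tau,\sigma}N$ lies in the unique maximal submodule of $1_{\tau,\sigma}S$. The
same is then true for the sum of all proper submodules, so that sum is proper.
Thus $S$ has a simple head $L=L(\lambda/\mu)$. Moreover $1_{\tau,\sigma}L$ is
non-zero and has head $A_\mu\boxtimes C_\lambda$.

\bigskip
\noindent
It remains to recover the pair from $L$ and $\kappa$. A prefix of a word of $S$ has content
$\cont(\nu/\mu)$ for some partition $\nu$. So lemma (1) gives
\begin{equation}
(\omega,\pi)>(\omega,\tau)\quad
\text{whenever $\pi\neq\tau$ is the content of a prefix of a word of $S$.}
\end{equation}
Hence $\tau$ is the unique minimizer of $(\omega,-)$ among the contents of
prefixes of words of $L$. The head of $1_{\tau,\sigma}L$ then determines $A_\mu$
and $C_\lambda$, and with them $\mu$ and $\lambda$. \qed

\begin{Cor}
With the notation above $1_{\tau,\sigma}L(\lambda/\mu)\simeq A_\mu\boxtimes C_\lambda$.
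If $(\tilde\lambda,\tilde\mu)$ is also nested through $\kappa$, with
$\cont(\tilde\lambda)=\cont(\lambda)$ and $\cont(\tilde\mu)=\cont(\mu)$, then
\[ \big[S^{\lambda/\mu}:L(\tilde\lambda/\tilde\mu)\big] \ \leq \
d_{\lambda\tilde\lambda}\,d_{\mu\tilde\mu}. \]
\end{Cor}

\begin{proof}
Let $A\boxtimes C$ be a simple submodule of $1_{\tau,\sigma}L$. Then $L$ is a
quotient of $A\circ C$. By (3) the form $(\omega,-)$ is negative on the
non-empty suffixes of words of $A$ and positive on the non-empty prefixes of
words of $C$. So the only shuffles with a prefix of content $\tau$ are the
concatenations, and $1_{\tau,\sigma}(A\circ C)=A\boxtimes C$. It follows that
$1_{\tau,\sigma}L$ is simple, which is the first claim.

\bigskip
\noindent
The tableaux contributing to $1_{\tau,\sigma}S^{\lambda/\mu}$ are those passing
through $\kappa$. So this module has the character of
$S^{\kappa/\mu}\boxtimes S^{\lambda/\kappa}$. Taking the coefficients of
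$\ket{\mu}$ and $\ket{\lambda}$ in equation (1) gives
$[S^{\kappa/\mu}:A_{\tilde\mu}]=d_{\mu\tilde\mu}$ and
$[S^{\lambda/\kappa}:C_{\tilde\lambda}]=d_{\lambda\tilde\lambda}$. Each composition
factor $L(\tilde\lambda/\tilde\mu)$ contributes one copy of
$A_{\tilde\mu}\boxtimes C_{\tilde\lambda}$, and the inequality follows.
\end{proof}

\bigskip
\section{Block-Toeplitz Operators and Deep Cores:}

\bigskip
\noindent
We use the standard action of the loop algebra on the infinite wedge by
block-Toeplitz matrices; see \cite{Kac}. Identify $\ket{\nu}$ with the
semi-infinite wedge indexed by the set of {\it beads}
$M(\nu)=\{\nu_r-r+c \mid r\geq1\}$. For $x\neq y$ the matrix unit $\mathsf{E}_{y,x}$
moves a bead from $x$ to an empty position $y$, up to sign, and gives zero when
this is impossible. For $a\in I$ and $d\neq0$ put
\[ T_{a,d} \ := \ \sum_{x\equiv a \ ({\rm mod}\ e)}\mathsf{E}_{x+d,\,x}. \]
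Then $\sff_i=T_{i-1,1}$ and $\se_i=T_{i,-1}$. The Lie algebra generated by the
$\sff_i$ has a basis consisting of the real root vectors
\[ T_{a,d} \qquad (d>0,\ e\nmid d) \]
together with the imaginary root vectors
\[ T_{a,d}-T_{0,d} \qquad (d>0,\ e\mid d,\ a\neq0). \]
The transpose $T_{a+d,-d}$ of a real root vector $T_{a,d}$ lies in $U^+$ and has
the opposite weight.

\bigskip
\noindent
A partition $\kappa$ is a core exactly when there are integers $N_a\equiv a$ such
that the beads of $M(\kappa)$ congruent to $a$ are $N_a,N_a-e,N_a-2e,\dots$. Any
integers $N_a\equiv a$ with sum $(c-1)+\dots+(c-e)$ arise in this way. In this
section $\kappa$ is $n$-deep, that is
\[ |N_a-N_b| \ \geq \ 4en^2 \qquad\text{whenever $a\neq b$.} \]

\begin{Def}
A pair $(a,d)$ with $0<|d|\leq n$ and $e\nmid d$ is {\bf active} if
$N_a>N_{a+d}$. For a multiset $\bm$ of active pairs let $T_{\bm}$ be the product
of the corresponding operators, taken in some fixed order.
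\end{Def}

\noindent
Let $\mathcal{A}$ be the polynomial algebra on the commuting operators $T_{a,d}$
with $d>0$ and $e\mid d$, where $T_{a,d}$ has degree $d$. By the boson-fermion
correspondence on each runner, $T_{a,me}$ acts as multiplication by the $m$-th
power sum in the $a$-th component of the $e$-quotient. Thus
$u\ket{\kappa}\neq0$ for every non-zero $u\in\mathcal{A}$.

\begin{Prop}
Suppose that
\[ \sum_{\bm}T_{\bm}\,u_{\bm}\ket{\kappa} \ = \ 0, \]
where $\bm$ runs over the multisets of at most $n$ active pairs and each
$u_{\bm}\in\mathcal{A}$ has degree at most $n$. Then every $u_{\bm}$ is zero.
\end{Prop}

\begin{proof}
Call a position {\it remote} if its distance from every $N_a$ exceeds $n$. The
bead sets occurring in any $u_{\bm}\ket{\kappa}$ agree with $M(\kappa)$ at all
remote positions.

\bigskip
\noindent
Assume the conclusion fails. Choose $\bm=\{(a_1,d_1),\dots,(a_r,d_r)\}$ with
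$u_{\bm}\neq0$ and $r$ maximal, and put
\[ x_s \ = \ N_{a_s}-2ens, \qquad y_s \ = \ x_s+d_s \qquad (1\leq s\leq r). \]
Both positions lie between $N_{a_s}-2en^2-n$ and $N_{a_s}-3n$. By the depth of
$\kappa$ these $2r$ positions are distinct and remote, and $|y_t-x_s|>n$ whenever
$s\neq t$. We have $x_s\in M(\kappa)$, while $y_s\notin M(\kappa)$ because
$(a_s,d_s)$ is active. Let $\Pi$ be the coordinate projection onto those bead
sets whose remote differences from $M(\kappa)$ are exactly these $2r$ positions.

\bigskip
\noindent
Consider a term $T_{\bm'}u_{\bm'}\ket{\kappa}$ with non-zero projection. The
operator $T_{\bm'}$ makes at most $r$ bead moves, and these must empty all the
$x_s$ and fill all the $y_s$. So there are exactly $r$ moves, each starting at
some $x_s$ and ending at some $y_t$. A move has length at most $n$, which forces
$t=s$. Hence $\bm'=\bm$. The $r$ matrix units involved commute, so the
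projection of the whole sum is a positive integer multiple of
\[ \mathsf{E}_{y_1,x_1}\cdots\mathsf{E}_{y_r,x_r}\,u_{\bm}\ket{\kappa}. \]
This product of matrix units sends the basis vectors occurring in
$u_{\bm}\ket{\kappa}$ to distinct basis vectors, up to sign. The projection is
therefore non-zero, a contradiction.
\end{proof}

\bigskip
\noindent
{\bf Proof of Theorem 2:}
By theorem (1) the listed modules are simple and pairwise non-isomorphic. By (R)
it suffices to show that there are at least $\dim U^+_\theta$ of them.

\bigskip
\noindent
Let $b^+(\tau)$ be the dimension of the part of $U^+\ket{\kappa}$ of content
$\cont(\kappa)-\tau$. Let $b^-(\sigma)$ be the dimension of the part of
$U^-\ket{\kappa}$ of content $\cont(\kappa)+\sigma$. By proposition (3) the list
has length
\[ \sum_{\tau+\sigma=\theta}b^+(\tau)\,b^-(\sigma). \]

\bigskip
\noindent
Divide the basis of root vectors of height at most $n$ into two classes. The
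first consists of the imaginary root vectors and the real $T_{a,d}$ with $(a,d)$
active. The second consists of the remaining real $T_{a,d}$. For these the
transposed pair $(a+d,-d)$ is active, since $N_a\neq N_{a+d}$.

\bigskip
\noindent
Form ordered monomials in the first class, with the imaginary factors on the
right. By proposition (4) those of content $\sigma$ give linearly independent
vectors in $U^-\ket{\kappa}$, so $b^-(\sigma)$ is at least their number. Using
transposes in the same way, $b^+(\tau)$ is at least the number of monomials of
content $\tau$ in the second class. The length of the list is therefore at least
the number of monomials of content $\theta$ in the whole basis. By the
Poincar\'e-Birkhoff-Witt theorem this number is $\dim U^+_\theta$. \qed

\begin{Rem}
For $e\geq3$ we may choose the largest $N_a$ so far above the others that
$\ell(\kappa)<\kappa_1$. Every pair in theorem (2) then satisfies
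$\ell(\mu)<\lambda_1$. So pairs obeying this inequality already supply all the
simple modules.
\end{Rem}

\bigskip
\section{Staircases and the Case $e=2$:}

\bigskip
\noindent
Let $e=2$ and let $(\lambda,\mu)$ be strictly nested. Put
\[ k \ = \ \lambda_1, \qquad p \ = \ |\rho_{k-1}|-|\mu|, \qquad
\tau \ = \ \cont(\rho_k/\mu). \]
By lemma (2) and proposition (3) we have $\lambda\in\mathcal{B}^{\rho_k}$, and
$\mu$ lies in both $\mathcal{B}_{\rho_{k-1}}$ and $\mathcal{B}_{\rho_k}$. In
particular the pair is nested through $\rho_k$, so $S^{\lambda/\mu}$ has a simple
head $L(\lambda/\mu)$. The core and the charge now vary with the pair, and we
must read them off from the head. By a {\it run} in a word we mean a block of
consecutive equal letters.

\begin{lemma}
{\rm (a)} Every run in a word of $S^{\lambda/\mu}$ has length at most $k$. A run
of length $k$ is preceded by at least $p$ letters. If it is preceded by exactly
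$p$ letters, then its letter is $i_k=c+k-1$ and the first $p+k$ letters have
content $\tau$.

\smallskip
\noindent
{\rm (b)} Some word of $L(\lambda/\mu)$ has a run of length $k$ preceded by
exactly $p$ letters.
\end{lemma}

\begin{proof}
In a standard tableau a run fills a skew shape $\nu/\nu^-$ with
$\nu\subseteq\lambda$. Adjacent boxes have different residues, so this shape has
at most one box in each row and each column. As $\lambda$ has $k$ columns the run
has length at most $k$. If its length is $k$ then the $k$ columns of $\nu$ end
in different rows. Hence $\nu\supseteq\rho_k$ and $|\nu/\mu|\geq p+k$. Equality
forces $\nu=\rho_k$ and $\nu^-=\rho_{k-1}$. This proves (a).

\bigskip
\noindent
Since $\mu\in\mathcal{B}_{\rho_{k-1}}$, the module $P^\mu$ is a summand of
$E_{\bj}S^{\rho_{k-1}}$ for some word $\bj$ of length $p$. Also $S^{\rho_{k-1}}$ is
a summand of $E_{i_k}^{\,k}S^{\rho_k}$. So $\bj$ followed by $k$ letters $i_k$ is a
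word of the module $A_\mu$ attached to the core $\rho_k$. Part (b) now follows
from corollary (1).
\end{proof}

\bigskip
\noindent
{\bf Proof of Theorem 3:}
We have seen that the heads are simple. By lemma (4) the integer $k$ is the
greatest length of a run in a word of $L(\lambda/\mu)$, and $c+k-1$ is the letter
of the earliest runs of that length. So the head determines $k$ and $c$. By
theorem (1), applied to $\rho_k$, it then determines $(\lambda,\mu)$. The list is
therefore irredundant.

\bigskip
\noindent
For completeness we count the pairs according to $|\lambda/\mu|$. Fix $c$ and $k$.
The partition $\lambda$ has $k$ columns of distinct lengths, so the generating
function for $|\lambda/\rho_k|$ is $\prod_{j\leq k}(1-q^j)^{-1}$. The column
lengths of $\mu$ form an arbitrary subset of $\{1,\dots,k-1\}$, so the generating
function for $|\rho_{k-1}/\mu|$ is $\prod_{j<k}(1+q^j)$. The $k$-th ladder
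contributes $q^k$. Put $G_k=\prod_{j=1}^k(1+q^j)/(1-q^j)$. Summing over the two
charges gives
\[ \frac{2q^k}{1-q^k}\,G_{k-1} \ = \ G_k-G_{k-1}. \]
The sum over $k\geq1$ telescopes. After adding $1$ for $\theta=0$ it equals
\[ \prod_{j\geq1}\frac{1+q^j}{1-q^j} \ = \
\prod_{j\geq1}\frac{1}{(1-q^{2j-1})^2\,(1-q^{2j})}. \]
Type $A^{(1)}_1$ has two positive roots of each odd height and one of each even
height, all of multiplicity one. By (R) this product therefore counts the simple
modules according to height. An irredundant list of the same length in each
height is complete. \qed

\bigskip
\noindent
For example the strictly nested pairs with three boxes are
\[ (1,1,1)/\emptyset, \qquad (2,1)/\emptyset, \qquad (2,1,1)/(1), \qquad
(3,2,1)/(2,1). \]
With the two charges they account for the eight simple modules of height three.

\begin{Cor}
In each of theorems (2) and (3) the matrix of composition multiplicities of the
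listed skew Specht modules is unitriangular in a suitable order. Hence their
classes form a $\ZZ$-basis of the Grothendieck group of $R_\theta$.
\end{Cor}

\begin{proof}
Let $L(\tilde\lambda/\tilde\mu)$ be a composition factor of $S^{\lambda/\mu}$, and
mark its invariants with a tilde. All of its words are words of $S^{\lambda/\mu}$.
In the setting of theorem (2), inequality (3) shows that
$(\omega,\tilde\tau)>(\omega,\tau)$ unless $\tilde\tau=\tau$. In the setting of
theorem (3), lemma (4) shows that $(-\tilde k,\tilde p)$ is lexicographically
greater than $(-k,p)$ unless $k$, $c$, and $\tau$ all agree with their
counterparts. In the remaining cases corollary (1) applies. It shows that
$\lambda$ dominates $\tilde\lambda$, that $\mu$ dominates $\tilde\mu$, and that the
diagonal multiplicity is one.
\end{proof}

\begin{Rem}
The character of $S^{\lambda/\mu}$ is the matrix coefficient of the Fock space
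between $\ket{\mu}$ and $\ket{\lambda}$. As a function on the maximal unipotent
subgroup of the loop group it is a minor of a block-Toeplitz matrix. For $e=2$
this is the minor $\Delta^{(c)}_{\mu,\lambda}$ studied by Scott \cite{Scott}.
Corollary (2) shows that the constant $1$ and the minors
$\Delta^{(c)}_{\mu,\lambda}$ of the strictly nested pairs form a basis of the
coordinate ring of that subgroup.
\end{Rem}

\end{document}
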